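# Non-unitarity and averaged-out sterile neutrinos to all orders in the mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterile neutrinos whose oscillations are too fast to be resolved imitate a non-unitary lepton mixing matrix. In matter this was first shown at leading order in the active-heavy mixing. It was later checked through fourth order for uniform density, up to a constant leaking term, and conjectured to hold at all orders. We prove the all-orders statement for any density profile and any number $n$ of sterile states, with an explicit error bound that does not depend on $n$. We determine the exact range of the leaking term at fixed mixing matrix, and show that no change of the non-unitary parameters can absorb it. We also obtain the leading correction at finite sterile mass, which takes the form of energy-dependent non-standard interactions (NSI). For a DUNE benchmark with splittings above $100\ \mathrm{eV}^2$, the error on the far detector probabilities is below $5\cdot10^{-6}$.

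## I. INTRODUCTION

Gauge-singlet fermions are the most economical source of neutrino masses, and theory says little about how heavy they are. If they cannot be produced at the neutrino source, their trace in oscillations is a non-unitary $3\times3$ mixing matrix $N$ [1]. If they can, they travel with the beam as sterile neutrinos. Blennow *et al.* [2] showed that, once the fast oscillations are averaged out, both cases give the same probabilities at leading order in the active-heavy mixing $\Theta$, also in matter. This correspondence underlies the present practice of quoting sterile neutrino limits as limits on non-unitarity [3, 4].

The sharpest comparison so far is due to Fong, Minakata and Nunokawa. In Ref. [5] they isolated and bounded the "leaking" term that separates the two cases in vacuum,

$$C_{\alpha\beta}=\sum_J|\Theta_{\alpha J}|^2|\Theta_{\beta J}|^2 .\tag{1}$$

In Ref. [6] they expanded the probability through $\mathcal O(\Theta^4)$ for uniform density. All other new terms were found to oscillate rapidly or to be suppressed by the sterile masses, and a "uniqueness theorem" was postulated according to which this persists at every order. Further analytic results can be found in Refs. [7, 8]. We know of no proof of this conjecture, and of no rigorous bound on the terms that it discards.

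In this work we prove it, with its conditions made quantitative and without requiring uniform or adiabatically varying density. Our first step is the integration by parts familiar from the adiabatic theorem [9], for which general non-perturbative bounds exist [10, 11]. Those bounds control the full evolution matrix, whose error is of first order in $\Theta$, and they do not address energy averaging. Here we gain a second power of $\Theta$, and we control the average through the analyticity of the amplitudes in $1/E$.

Section II contains the all-orders comparison. In Section III we find the range of the leaking term and show that it cannot be removed. The finite-mass correction is given in NSI language in Section IV. Section V evaluates the bounds for DUNE, and we conclude in Section VI.

## II. NON-UNITARITY AND STERILE NEUTRINOS AT ALL ORDERS

In this section we will show that the averaged sterile neutrino probability equals the non-unitary one plus a leaking term, up to the error in Eq. (17). As in Ref. [2], neutrinos are ultrarelativistic and stable, are not absorbed, and are produced and detected through charged currents.

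The active rows of the full mixing matrix form the $3\times(3+n)$ matrix $W=(N\ \ \Theta)$, with $WW^\dagger=I$. We define

$$\Omega=\Theta\Theta^\dagger=I-NN^\dagger,\qquad \theta=\|\Theta\|\le1,\tag{2}$$

where $\|\cdot\|$ is the operator norm. We never assume that $\theta$ is small.

Let $D=\mathrm{diag}(D_\ell,D_h)$ contain the light and heavy squared masses, measured from the lightest one. The entries of $D_\ell$ lie in $[0,s]$ and those of $D_h$ are at least $s+\Delta$, with $\Delta>0$. We write $x=1/2E$ and $g=x\Delta$.

The matter potential $V(t)$ at position $t\in[0,L]$ is an energy-independent Hermitian $3\times3$ matrix, piecewise continuously differentiable with finitely many jumps. In the Standard Model, $V=\mathrm{diag}(V_{\rm CC}+V_{\rm NC},V_{\rm NC},V_{\rm NC})$. We set $V=0$ outside $[0,L]$, and define $v(t)=\|V(t)\|$ and

$$\delta=\frac{2E}{\Delta}\left(\mathcal T+3\int_0^L v^2\,dt\right),\qquad \mathcal T=\int\|dV\| .\tag{3}$$

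The total variation $\mathcal T$ includes all jumps, among them those at the two ends. For uniform matter, $\delta=(2Ev/\Delta)(2+3vL)$.

### A. Non-unitarity case

Only the light states propagate. Their evolution matrix $S_\ell(t,t')$ is generated by $xD_\ell+N^\dagger VN$ [1, 2], and

$$F(t,t')=NS_\ell(t,t')N^\dagger,\qquad F\equiv F(L,0),\qquad P^{\rm NU}_{\alpha\beta}=|F_{\beta\alpha}|^2 .\tag{4}$$

We compare the two scenarios at equal $V$. If $G_F$ is extracted from muon decay, $V$ must in addition be rescaled in the non-unitary case [3].

### B. Sterile neutrino case

All states now propagate, with evolution matrix $\mathcal S$ generated by

$$H=xD+\mathcal V,\qquad \mathcal V=W^\dagger VW=\begin{pmatrix}\mathcal V_\ell&B^\dagger\\ B&\mathcal V_h\end{pmatrix},\tag{5}$$

where $\mathcal V_\ell=N^\dagger VN$, $\mathcal V_h=\Theta^\dagger V\Theta$ and $B=\Theta^\dagger VN$. The amplitude is $A=W\mathcal S(L,0)W^\dagger$, and $P_{\alpha\beta}=|A_{\beta\alpha}|^2$.

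Let $\mathcal V_0$ be the block-diagonal part of $\mathcal V$. The Hamiltonian $H_0=xD+\mathcal V_0$ generates $\mathcal S_0=\mathrm{diag}(S_\ell,S_h)$, so that

$$W\mathcal S_0(L,0)W^\dagger=F+G,\qquad G=\Theta S_h(L,0)\Theta^\dagger .\tag{6}$$

We will first prove that, at every energy,

$$\|A-F-G\|\le\mathcal E\equiv\theta^2\delta\,(2+\delta).\tag{7}$$

To this end, define

$$Y=\frac1x\int_0^\infty e^{-uD_h}Be^{uD_\ell}\,du,\qquad \Gamma=\begin{pmatrix}0&-Y^\dagger\\ Y&0\end{pmatrix}.\tag{8}$$

Then $x(D_hY-YD_\ell)=B$, which is the same as $[xD,\Gamma]=H-H_0$. The matrix $Y$ is linear in $V$, and the integral gives $\|Y\|\le\theta v/g$ and $\|dY\|\le\theta\|dV\|/g$ for any $n$.

Duhamel's formula reads

$$\mathcal S(L,0)-\mathcal S_0(L,0)=-i\int_0^L\mathcal S(L,t)(H-H_0)\,\mathcal S_0(t,0)\,dt .$$

Since $\Gamma$ vanishes outside $[0,L]$, the total change of $\mathcal S(L,t)\Gamma(t)\mathcal S_0(t,0)$ is zero:

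$$0=\int\mathcal S(L,t)\big[d\Gamma+i(H\Gamma-\Gamma H_0)\,dt\big]\mathcal S_0(t,0).$$

We add these two equations and use $H\Gamma-\Gamma H_0=H-H_0+\mathcal V\Gamma-\Gamma\mathcal V_0$. The result is the exact identity

$$\mathcal S(L,0)-\mathcal S_0(L,0)=\int\mathcal S(L,t)\,dM(t)\,\mathcal S_0(t,0),\tag{9}$$

where

$$dM=d\Gamma+i(\mathcal V\Gamma-\Gamma\mathcal V_0)\,dt=d\Gamma+i\begin{pmatrix}B^\dagger Y&Y^\dagger\mathcal V_h-\mathcal V_\ell Y^\dagger\\ \mathcal V_hY-Y\mathcal V_\ell&-BY^\dagger\end{pmatrix}dt .\tag{10}$$

Both $\mathcal V$ and $\mathcal V_0$ have norm at most $v$. Hence $dM$, and each of its off-diagonal blocks, has norm at most $(\theta/g)(\|dV\|+2v^2dt)$. Its diagonal blocks have norm at most $\theta^2v^2dt/g$.

In particular $\int\|dM\|\le\theta\delta$. Setting $V$ to zero before a point $t$ does not increase $\delta$, so Eq. (9) applied to $[t,L]$ gives

$$\|\mathcal S(L,t)-\mathcal S_0(L,t)\|\le\theta\delta\qquad\text{for all }t.\tag{11}$$

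We now replace $\mathcal S(L,t)$ by $\mathcal S_0(L,t)$ on the right of Eq. (9). By Eq. (11), the remainder is at most $\theta\delta\int\|dM\|$, and so

$$A-F-G=A_1+R,\qquad A_1=\int W\mathcal S_0(L,t)\,dM\,\mathcal S_0(t,0)W^\dagger,\qquad\|R\|\le\theta^2\delta^2 .\tag{12}$$

Because $\mathcal S_0$ is block diagonal, each heavy index of $dM$ in $A_1$ comes with a factor of $\Theta$. Summing the four blocks,

$$\|A_1\|\le\frac{\theta^2}{g}\left[2\mathcal T+(5+\theta^2)\int v^2dt\right]\le2\theta^2\delta ,$$

which proves Eq. (7).

The leading coefficient in Eq. (7) cannot be lowered. Take $N=\mathrm{diag}(1,1,c)$ and $\Theta=(0,0,\theta)^T$ with $c^2=1-\theta^2$, together with $D_\ell=0$ and a uniform $V=vI$. Diagonalizing the resulting two-level system to first order in $r=v/g$, at fixed $vL$, gives

$$(A-F-G)_{\tau\tau}\simeq c^2\theta^2r\left[2\big(e^{-i\phi_h}-e^{-i\phi_\ell}\big)+ivL\big(c^2e^{-i\phi_\ell}-\theta^2e^{-i\phi_h}\big)\right],\tag{13}$$

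with $\phi_\ell=c^2vL$ and $\phi_h=gL+\theta^2vL$. For small $\theta$ and $vL$, and $\phi_h-\phi_\ell=\pi$, its modulus approaches $4\theta^2r\simeq2\theta^2\delta$. For small $\theta$ and large $vL$ it is one sixth of the bound, so the term growing with $L$ is also needed.

### C. Energy averaging

An energy bin measures $\langle f\rangle=\int w(x)f(x)\,dx$. The weight $w\ge0$ has unit integral and compact support in $x>0$, and it includes flux, cross section and resolution. From now on, $\delta$ is evaluated at the largest energy in this support. We define

$$\kappa(\omega)=\inf_{k=0,1,2,\dots}\ \frac{\|w^{(k)}\|_1}{\omega^{k}} ,\tag{14}$$

where $\|w^{(k)}\|_1$ is the total variation of $w^{(k-1)}$ for $k\geq1$, and $\|w\|_1=1$. For a smooth weight, $\kappa$ falls faster than any power.

For a general profile, $F$ and $G$ are not finite sums of exponentials in $x$, so the interference cannot be averaged term by term. We use instead a one-sided form of Bohr's inequality. If $f$ is entire, then

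$$|f(x-iy)|\le f_0\,e^{-\omega y}\ \ \text{for all real }x\text{ and }y\ge0\quad\Longrightarrow\quad|\langle f\rangle|\le f_0\,\kappa(\omega).\tag{15}$$

To see this, set $\varphi_0=f$ and $\varphi_{k+1}(z)=i\int_0^\infty\varphi_k(z-iu)\,du$. By induction, $\varphi_{k+1}'=\varphi_k$ and $|\varphi_k(x-iy)|\le f_0e^{-\omega y}/\omega^k$. Integrating $\int wf\,dx$ by parts $k$ times gives Eq. (15).

Consider now a block of states with squared masses in $[\mu_1,\mu_2]$, in any Hermitian potential. Its evolution matrix $S$ is entire in $x$, because the Dyson series converges locally uniformly. At the complex point $x+iy$ the potential drops out of the evolution of the norm, $d\|\psi\|^2/dt=2y\,\psi^\dagger D\psi$. Over a distance $\tau$, and for $y\ge0$, we therefore have

$$\|S(x-iy)\|\le e^{-y\mu_1\tau},\qquad\|S(x+iy)\|\le e^{y\mu_2\tau}.\tag{16}$$

The interference term is the value on the real axis of the entire function $f(z)=[F_{\beta\alpha}(z^*)]^*\,G_{\beta\alpha}(z)$. By Eq. (16), it satisfies the hypothesis of Eq. (15) with $\omega=\Delta L$ and $f_0=\sqrt{\Omega_{\alpha\alpha}\Omega_{\beta\beta}}$.

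Finally, $A$ and $F+G$ both have norm at most one, so Eq. (7) implies $\big|P_{\alpha\beta}-|(F+G)_{\beta\alpha}|^2\big|\le2\mathcal E$. We arrive at our main result:

$$\boxed{\ \Big|\langle P_{\alpha\beta}\rangle-\langle P^{\rm NU}_{\alpha\beta}\rangle-\Lambda_{\alpha\beta}\Big|\le2\theta^2\delta(2+\delta)+2\sqrt{\Omega_{\alpha\alpha}\Omega_{\beta\beta}}\ \kappa(\Delta L)\ }\tag{17}$$

Here $\Lambda_{\alpha\beta}=\langle|G_{\beta\alpha}|^2\rangle$ obeys $0\le\Lambda_{\alpha\beta}\le\Omega_{\alpha\alpha}\Omega_{\beta\beta}$.

Equation (17) holds for any mixing, profile and heavy spectrum, and its right-hand side vanishes as $\Delta\to\infty$ for any weight of bounded variation. Dropping $\Lambda=\mathcal O(\theta^4)$ in that limit gives the result of Ref. [2].

### D. The leaking term and the near detector

We next show that $\Lambda$ reduces to the vacuum constant $C$ when the heavy states are well separated. Let their squared masses differ by at least $d>0$. Write $\mathcal V_d$ for the diagonal part of $\mathcal V_h$, and $S_d$ for the evolution generated by $xD_h+\mathcal V_d$. Define

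$$Z_{JK}=\frac{(\mathcal V_h)_{JK}}{x(m_J^2-m_K^2)}\quad(J\ne K),\qquad Z_{JJ}=0,$$

so that $[xD_h,Z]=\mathcal V_h-\mathcal V_d$.

The rank of $\mathcal V_h$ is at most three, so its Hilbert–Schmidt norm is at most $\sqrt3\,\theta^2v$. Thus $\|Z\|\le\sqrt3\,\theta^2v/(xd)$ for any $n$, and similarly for $dZ$. The derivation of Eq. (9), with $Z$ in place of $\Gamma$, then gives

$$\|S_h-S_d\|\le\frac{\sqrt3\,\theta^2}{xd}\left(\mathcal T+2\theta^2\int v^2dt\right)\le\sqrt3\,\theta^2\delta\,\frac\Delta d .$$

Replacing $S_h$ by $S_d$ therefore changes $|G_{\beta\alpha}|^2$ by at most $2\sqrt3\,\Omega_{\alpha\alpha}\Omega_{\beta\beta}\theta^2\delta\Delta/d$.

After this replacement, $G_{\beta\alpha}$ is a sum of terms $\Theta_{\beta J}\Theta^*_{\alpha J}e^{-ix(D_h)_{JJ}L-i\chi_J}$, with energy-independent phases $\chi_J$. Their squared moduli add up to $C_{\alpha\beta}$. By Eq. (15), the cross terms average to at most $\kappa(dL)\big(\sum_J|\Theta_{\alpha J}\Theta_{\beta J}|\big)^2\le\kappa(dL)\,\Omega_{\alpha\alpha}\Omega_{\beta\beta}$. Hence

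$$|\Lambda_{\alpha\beta}-C_{\alpha\beta}|\le\Omega_{\alpha\alpha}\Omega_{\beta\beta}\left[2\sqrt3\,\theta^2\delta\,\frac\Delta d+\kappa(dL)\right].\tag{18}$$

For $n=1$, $\Lambda=C$ exactly. **Equations (17) and (18) prove the conjecture of Ref. [6] and extend it to arbitrary density profiles.**

The separation of the heavy states cannot be dispensed with in Eq. (18). If $D_h=m^2I$, then $i\,dG/dL=(xm^2+\Omega V)G$. In uniform matter this gives $\Lambda_{\alpha\beta}=|(e^{-i\Omega VL}\Omega)_{\beta\alpha}|^2$, which in general varies with $VL$. Equation (17) remains valid in this case.

Experiments normalize the far detector rate to the near one. Following Ref. [2], we neglect the light-state evolution at the near detector and distinguish two regimes, each in the limit of vanishing errors.

1. *The heavy oscillations are averaged at both detectors.* The measured ratio is $\mathcal P_{\alpha\beta}=(P^{\rm NU}_{\alpha\beta}+C_{\alpha\beta})/[(1-\Omega_{\alpha\alpha})^2+C_{\alpha\alpha}]$, whereas non-unitarity gives $\mathcal P^{\rm NU}_{\alpha\beta}=P^{\rm NU}_{\alpha\beta}/(1-\Omega_{\alpha\alpha})^2$. For disappearance, at all orders and for any profile,

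$$1-\mathcal P_{\alpha\alpha}=(1-\lambda)\,(1-\mathcal P^{\rm NU}_{\alpha\alpha}),\qquad\lambda=\frac{C_{\alpha\alpha}}{(1-\Omega_{\alpha\alpha})^2+C_{\alpha\alpha}} .\tag{19}$$

2. *They are averaged only at the far detector, and undeveloped at the near one.* The denominator equals one, and the measured ratio is $P^{\rm NU}_{\alpha\beta}+C_{\alpha\beta}$.

## III. SIZE OF THE LEAKING TERM

### A. Range at fixed mixing matrix

The matrix $N$ fixes $\Theta$ only up to $\Theta\to\Theta Q$, with $Q\in U(n)$. We will show that, for every $N$ and every $n\ge\operatorname{rank}\Omega$, the values taken by $C_{\alpha\beta}$ are exactly those in the interval

$$\frac{|\Omega_{\alpha\beta}|^2}{n}\le C_{\alpha\beta}\le\frac{\Omega_{\alpha\alpha}\Omega_{\beta\beta}+|\Omega_{\alpha\beta}|^2}{2}.\tag{20}$$

Let the column vectors $a$ and $b$ contain rows $\alpha$ and $\beta$ of $\Theta$, so that $\Omega_{\alpha\beta}=\sum_Ja_Jb_J^*$.

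The lower bound is the Cauchy–Schwarz inequality. Under $Q$, the matrix $ab^\dagger$ undergoes a unitary similarity, and every square matrix is unitarily similar to one with equal diagonal entries [12]. For that choice of $Q$ we have $a_Jb_J^*=\Omega_{\alpha\beta}/n$ for all $J$, and the bound is attained.

For the upper bound, consider the symmetric matrix $X=ab^T+ba^T$. It satisfies

$$4C_{\alpha\beta}=\sum_J|X_{JJ}|^2\le\sum_{J,K}|X_{JK}|^2=2\Omega_{\alpha\alpha}\Omega_{\beta\beta}+2|\Omega_{\alpha\beta}|^2 .$$

It transforms as $X\to Q^TXQ$, and by the Autonne–Takagi factorization [12] some $Q$ makes it diagonal. This bound is thus attained too. All intermediate values occur because $U(n)$ is connected.

Reference [5] gives the range $\Omega_{\alpha\alpha}\Omega_{\beta\beta}/n\le C_{\alpha\beta}\le\Omega_{\alpha\alpha}\Omega_{\beta\beta}$, which agrees with Eq. (20) for $\alpha=\beta$. In appearance channels, Eq. (20) lowers the upper limit by up to a factor of two. It also corrects the lower limit, which fails when the two flavours mix with different heavy states and $C_{\alpha\beta}=0$.

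As an application, the averaged short-distance appearance probability $|\Omega_{\alpha\beta}|^2+C_{\alpha\beta}$ has minimum $(1+1/n)|\Omega_{\alpha\beta}|^2$. This interpolates optimally between the $n=1$ formula and the $n$-independent bound of Ref. [4].

### B. Changes of parameters

Apparent differences between probabilities can be artefacts of the parametrization [2], so one may ask whether $C$ can be absorbed into a different matrix $N'$. It is known qualitatively that reactor spectra respond differently to light and heavy singlets [5, 13]. We now give a lower bound on the mismatch.

In vacuum, with $\xi=L/2E$, Eq. (19) becomes

$$\mathcal P_{\alpha\alpha}=1-2\sum_{i<j}a_{ij}\left[1-\cos(\Delta m^2_{ij}\xi)\right],\qquad a_{ij}=(1-\lambda)p_ip_j,\tag{21}$$

where $p_i=|N_{\alpha i}|^2/(NN^\dagger)_{\alpha\alpha}$ and $\sum_ip_i=1$. We assume that the three $|\Delta m^2_{ij}|$ are distinct and non-zero, and that $\Pi=p_1p_2p_3\ne0$. Any non-unitary three-neutrino model gives a function $\mathcal P'_{\alpha\alpha}$ of the same form, with $\lambda=0$. Whatever its mixing matrix and masses, we will find

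$$\sup_\xi|\mathcal P_{\alpha\alpha}-\mathcal P'_{\alpha\alpha}|\ \ge\ 11\,\Pi^2\lambda(1-\lambda)^3\ \ge\ 11\,\Pi^2(1-\lambda)^3\,\frac{\Omega_{\alpha\alpha}^2}{n}.\tag{22}$$

Multiplying the difference by $\cos(\Delta m^2_{ij}\xi)$ and taking the mean over $\xi$ shows that the supremum is at least $|a_{ij}-a'_{ij}|$. Here $a'_{ij}$ is the coefficient of that frequency in $\mathcal P'$. If one of the frequencies is missing from $\mathcal P'$, the supremum is at least $a_{ij}\ge(1-\lambda)\Pi$. This suffices, since $\Pi\le1/27$.

Otherwise the two sets of frequencies coincide. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials of the three $a_{ij}$, and let $\Phi=\sigma_2^2-\sigma_3$. Equation (21) gives $\sigma_2=(1-\lambda)^2\Pi$ and $\sigma_3=(1-\lambda)^3\Pi^2$, so that

$$\Phi(a)=-\lambda(1-\lambda)^3\Pi^2,\qquad\Phi(a')=0 .$$

Both points lie in the convex set $a_{ij}\ge0$, $\sigma_1\le1/3$. On this set $\sigma_2\le1/27$, and

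$$\sum_{i<j}\left|\frac{\partial\Phi}{\partial a_{ij}}\right|\le4\sigma_1\sigma_2+\sigma_2\le\frac7{81}.$$

The mean value theorem gives the first inequality in Eq. (22). The second follows from $\lambda\ge C_{\alpha\alpha}\ge\Omega_{\alpha\alpha}^2/n$, since the denominator in Eq. (19) is at most one.

The scaling $\Omega^2/n$ is achievable. Start from $\Theta=\Omega^{1/2}$, and replace each column by $k$ copies divided by $\sqrt k$, with well separated masses. Then $N$ is unchanged, $n=3k$, and $C_{\alpha\beta}\le3\Omega_{\alpha\alpha}\Omega_{\beta\beta}/n$ in all channels at once. The errors in Eqs. (17) and (18) do not grow with $n$. Thus the two scenarios can be made to agree arbitrarily well at any mixing, but never exactly with finitely many heavy states.

## IV. NSI

Reference [2] expressed non-unitarity in terms of NSI. The first correction in $1/\Delta$ can be expressed in the same way, and it involves one further Hermitian matrix,

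$$K=\Theta D_h^{-1}\Theta^\dagger,\qquad0\le K\le\Omega/\Delta .\tag{23}$$

Three terms of $A_1$ contain no heavy propagation. They come from the light-light block of $dM$, the light-heavy jump at $t=0$, and the heavy-light jump at $t=L$:

$$i\int_0^LNS_\ell(L,t)B^\dagger YS_\ell(t,0)N^\dagger dt-NS_\ell(L,0)Y^\dagger(0)\Theta^\dagger-\Theta Y(L)S_\ell(L,0)N^\dagger .$$

The equation satisfied by $Y$ gives $Y=2ED_h^{-1}B+D_h^{-1}YD_\ell$, and the last term has norm at most $(s/\Delta)\|Y\|$. Up to an error $\theta^2\delta s/\Delta$, the three terms therefore add up to

$$F_1=-2E\big[KV(L)F+FV(0)K\big]+2iE\int_0^LF(L,t)\,VKV\,F(t,0)\,dt .\tag{24}$$

This is the first-order change of $F$ under $F\to(1+\epsilon^d)F(1+\epsilon^s)$ and a shift of the potential, with

$$\epsilon^d=-2E\,KV(L),\qquad\epsilon^s=-2E\,V(0)K,\qquad V\to V-2E\,VKV .\tag{25}$$

In Appendix A we bound the remaining terms. For a fixed profile and a fixed weight with $w'$ of bounded variation, the result is

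$$\langle P_{\alpha\beta}\rangle=\langle P^{\rm NU}_{\alpha\beta}\rangle+\Lambda_{\alpha\beta}+2\,\mathrm{Re}\big\langle F^*_{\beta\alpha}(F_1)_{\beta\alpha}\big\rangle+\varrho,\qquad|\varrho|\le4\theta^4\delta+\theta^2\,\mathcal O(\Delta^{-3/2}).\tag{26}$$

Corrections of order $\theta^2/\Delta$ were computed for uniform density in Ref. [6]. Equation (26) gives them for any profile with a controlled remainder, and shows that they depend on the heavy spectrum only through $K$.

## V. DUNE ESTIMATES

As an example, we evaluate the bounds for $L=1300$ km and a uniform density of $2.85\ \mathrm{g/cm^3}$ with $n_e=n_n$. Then $v=V_{\rm CC}/2\simeq5.4\cdot10^{-14}$ eV and $vL\simeq0.36$. All numbers below follow by substitution in our formulas, and no simulation is involved.

In the triangular parametrization $N=(I-\alpha)U$ one has $\Omega_{\beta\beta}\le2\alpha_{\beta\beta}$. The limits $\alpha_{ee}\le0.0084$, $\alpha_{\mu\mu}\le0.012$ and $\alpha_{\tau\tau}\le0.029$ [3, 4] motivate the benchmark $\theta^2\le\operatorname{tr}\Omega\le0.1$ and $\Omega_{\mu\mu}\le0.024$.

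We take the weight $w=[1+\cos(2\pi(x-x_0)/b)]/b$ for $|x-x_0|\le b/2$. It is centred at $E=2.5$ GeV and has $b=0.4x_0$, which is a 20% full width at half maximum. Equation (14) with $k=3$ and Eq. (3) give

$$\kappa(\omega)\le\frac{24\pi^2}{(b\omega)^3},\qquad\delta\le1.1\cdot10^{-3}\ \frac{\mathrm{eV}^2}{\Delta}.\tag{27}$$

At the far detector, for $\Delta\ge100\ \mathrm{eV}^2$, the right-hand side of Eq. (17) is below $5\cdot10^{-6}$ in every channel. This should be compared with a leaking term $C_{\mu\mu}$ of up to $5.8\cdot10^{-4}$. If also $d\ge1\ \mathrm{eV}^2$, Eq. (18) gives $|\Lambda_{\alpha\beta}-C_{\alpha\beta}|\le4\cdot10^{-4}\,\Omega_{\alpha\alpha}\Omega_{\beta\beta}$.

At a near detector at $0.5$ km, the bound is dominated by incomplete averaging. In $\nu_\mu$ disappearance it is $1.4\cdot10^{-3}$ for $\Delta=100\ \mathrm{eV}^2$, and below $2\cdot10^{-6}$ for $\Delta\ge10^3\ \mathrm{eV}^2$. With this weight, our bound thus isolates the leaking term at the near detector only for splittings well above $100\ \mathrm{eV}^2$.

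## VI. CONCLUSIONS

We have shown that the correspondence between averaged-out sterile neutrinos and non-unitarity does not rely on small mixing, on uniform density, or on the number of sterile states. The two probabilities differ by a non-negative leaking term, up to the explicit error in Eq. (17). For separated heavy masses this term is the vacuum constant $C_{\alpha\beta}$, which establishes the all-orders conjecture of Ref. [6].

The leaking term fills exactly the interval in Eq. (20), and no choice of non-unitary parameters reproduces it. The best possible agreement between the two scenarios is of order $\Omega^2/n$. At finite sterile mass, the leading new effect is a set of NSI that grow linearly with energy and are fixed by the matrix $K$.

Our bounds are useful when $\delta\ll1$ and the heavy oscillations are averaged. They give no information near the active-sterile matter resonance, and they do not cover heavy-state decay or neutral-current detection.

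## Appendix A: Remainder of the finite-mass correction

We prove Eq. (26), omitting flavour indices. Write $\Xi=A-F-G=F_1+A_h+R'$, where $A_h$ collects the terms of $A_1$ with heavy propagation over a distance $\tau>0$. From Eqs. (7) and (12) and Section IV, $\|\Xi\|\le\mathcal E$ and $\|R'\|\le\theta^2\delta(\delta+s/\Delta)$. Expanding $|F+G+\Xi|^2$ gives

$$\varrho=2\,\mathrm{Re}\big\langle F^*G+F^*A_h+F^*R'+G^*\Xi\big\rangle+\langle|\Xi|^2\rangle .$$

Since $|F|\le1$ and $|G|\le\theta^2$, only $\langle F^*A_h\rangle$ needs a new estimate.

The distance $\tau$ equals $t$, $L-t$ and $L$ for the light-heavy, heavy-light and heavy-heavy blocks of $dM$, respectively. Choose $u$ with $sL/\Delta<u\le L/2$. Let $\delta_u$ be Eq. (3) with both integrals restricted to the open segments $(0,u)$ and $(L-u,L)$. By the block estimates below Eq. (10), the terms with $\tau<u$ contribute at most $\theta^2\delta_u$.

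Each of the other terms is $1/x$ times an entire function, because $dM\propto1/x$. We absorb this factor into the weight $\tilde w=(x_{\min}/x)\,w$, where $x_{\min}$ is the lower end of the support, and define $\tilde\kappa$ from $\tilde w$ as in Eq. (14).

At the point $x-iy$, Eq. (16) bounds the light propagators by $1$, the heavy ones by $e^{-y\Delta\tau}$, and the continuation of $F^*$ by $e^{ysL}$. Equation (15) therefore applies with $\omega=\Delta u-sL$. The prefactors of these terms add up to at most $2\theta^2\delta$, as in the bound on $A_1$. Altogether,

$$|\varrho|\le2\theta^2\left[\kappa(\Delta L)+\mathcal E+\delta\Big(\delta+\frac s\Delta\Big)+\delta_u+2\delta\,\tilde\kappa(\Delta u-sL)\right]+\mathcal E^2 .\tag{A1}$$

Now let $\Delta\to\infty$ with $u\propto\Delta^{-1/2}$. For small $u$ the two open segments contain no jumps, so $\delta_u=\mathcal O(u/\Delta)=\mathcal O(\Delta^{-3/2})$. If $w'$ has bounded variation, then $\kappa(\omega)$ and $\tilde\kappa(\omega)$ are $\mathcal O(\omega^{-2})$. The only term of order $1/\Delta$ left in Eq. (A1) is the piece $4\theta^4\delta$ of $2\theta^2\mathcal E$, and Eq. (26) follows.
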